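# A short proof that matrix motives compute bivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garkusha proved that three spectra built from homomorphisms into matrix rings compute the homotopy invariant K-theory of bimodules. We give a short proof, for the same maps and for arbitrary algebras over an arbitrary commutative ring. It rests on one explicit $2\times2$ matrix, which deforms every string of isomorphisms to a string of identities. No additivity theorem or delooping theorem is used.

## 1. Introduction

Let $k$ be a commutative ring. An *algebra* is an associative unital $k$-algebra. Homomorphisms are $k$-linear and multiplicative, but need not preserve $1$. Write $B^\Delta$ for the simplicial algebra
$$d\mapsto B[z_0,\dots,z_d]/(z_0+\dots+z_d-1).$$

To algebras $A$ and $B$, Garkusha [G] attaches a spectrum of matrix transfers $\mathcal Mtr_*(A,B^\Delta)$, a matrix motive $M_{\rm mtr}(A)(B)$, and a symmetric matrix motive $M^\Sigma_{\rm mtr}(A)(B)$. His main result identifies all three with the K-theory spectrum $\mathbb K(A,B^\Delta)$ of bimodules. All definitions are recalled in §2.

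**Theorem** ([G, Theorems 6.3 and 7.5]). *For all algebras $A,B$, each map in the zigzag*
$$\mathcal Mtr_*(A,B^\Delta)\xrightarrow{\ \alpha\ }M^\Sigma_{\rm mtr}(A)(B)\xleftarrow{\ \mu\ }M_{\rm mtr}(A)(B)\xrightarrow{\ c\ }\mathbb K^\sigma(A,B^\Delta)\xleftarrow{\ \sigma\ }\mathbb K(A,B^\Delta)$$
*is a stable equivalence of spectra, natural in $A$ and $B$. The maps $c$ and $\sigma$ are stable equivalences of symmetric spectra.*

### Previous work

The only proof I know is the one in [G]. It has four stages.

1. Matrix stability is proved using even permutations and paths of elementary matrices (Lemmas 2.9–2.11).
2. An additivity theorem is proved using rotations, fibrant replacement and homotopy extension (Theorem 5.4).
3. Segal's delooping theorem reduces the assertion about $c$ to level one. There, objects are compared with strings of isomorphisms by two further homotopies, and the proof of [Gr, Theorem 10.5] is invoked (Theorem 6.3).
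4. A stabilization and shuffle argument handles $\alpha$ (Proposition 7.4).

The principle that spaces of embedded modules classify modules is much older. See Segal [S] in topology, Grayson–Walker [GW] in algebra, and Aretz–Stehouwer [AS, Lemma 2.108] for a recent version for Banach algebras. For Grassmannians, Quot schemes and Hilbert schemes, see [HJNTY, §4], where the method is a lifting criterion based on gluing along closed subschemes.

### What is new

The contribution is the proof. As in [G], we compare objects with strings of isomorphisms. We do this before any delooping, by the single formula (4). The resulting Key Lemma reduces the Theorem to equivalences of categories and one cofinality observation.

Stages 1 and 2, Segal's theorem and the shuffle argument are no longer needed. Nor do we need the gluing and lifting properties used for Grassmannians. Matrix stability and additivity become immediate corollaries.

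In [G], the spectrum $\mathbb K$ is defined by the direct-sum construction $S^\oplus$, while the comparison map is written in terms of Waldhausen's $S$-construction. We cover both. Sections 3 and 4 prove the Theorem for $S^\oplus$. Section 5 adds Waldhausen's construction, with either the split or all short exact sequences. No result of [G] or [Gr] is assumed.

## 2. Definitions and standard facts

Multisimplicial sets are identified with their diagonals. For a category $\mathcal C$, let $\operatorname{Iso}\mathcal C$ be the nerve of its groupoid of isomorphisms. Thus $\operatorname{Iso}_m\mathcal C$ is the set of strings of $m$ composable isomorphisms.

For a set $I$ and an algebra $R$, let $M_IR$ be the ring of $I\times I$ matrices with finitely many nonzero entries. An injection $I\to J$ induces $M_IR\to M_JR$ by extension by zero. Every homomorphism $f:A\to M_IR$ has *finite support*: it lands in $M_FR$ for some finite $F\subset I$, because $f(a)=f(1)f(a)f(1)$.

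### 2.1. The matrix spectra

For a finite pointed set $L$, let $A\odot L$ be the algebra of functions $L\to A$ that vanish at the base point. Put $S^1=\Delta^1/\partial\Delta^1$ and $S^n=(S^1)^{\wedge n}$. Define a symmetric spectrum $E(I)$ by
$$E(I)_n=\operatorname{Hom}(A\odot S^n,M_IB^\Delta).$$
Its structure map sends $f\wedge x$ to the homomorphism $a\mapsto f(a(-\wedge x))$.

For a sequence of injections $I_0\to I_1\to\cdots$, let $E(I_\bullet)$ be the spectrum with $n$th space $E(I_n)_n$ and structure maps
$$E(I_n)_n\wedge S^1\to E(I_n)_{n+1}\to E(I_{n+1})_{n+1}.$$

Let $W_n=\{0,1\}^n$, embedded in $W_{n+1}$ by $w\mapsto w0$. The induced map $M_{2^n}R\to M_{2^n}(M_2R)$ applies the upper left corner embedding to each entry. In this notation the three spectra of [G, §3 and Definitions 5.5, 7.1] are
$$\mathcal Mtr_*(A,B^\Delta)=E(W_\bullet),\qquad M^\Sigma_{\rm mtr}(A)(B)=E(\mathbb N\times W_\bullet),\qquad M_{\rm mtr}(A)(B)=E(\mathbb N).$$
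The map $\alpha$ is induced by $w\mapsto(0,w)$, and $\mu$ is induced by $i\mapsto(i,0\cdots0)$.

### 2.2. Bimodules

Let $\mathcal A_I(A,R)$ be the category whose objects are the homomorphisms $f:A\to M_IR$. A morphism $f\to g$ is a matrix $u\in M_IR$ such that
$$u=g(1)uf(1),\qquad uf(a)=g(a)u\quad(a\in A).$$
Composition is matrix multiplication, and the identity of $f$ is $f(1)$. This category is strictly functorial in $R$ and in $A$. A homomorphism $\varphi:A'\to A$ sends $f$ to $f\varphi$ and $u$ to $uf(\varphi(1))$.

The functor $f\mapsto f(1)R^{(I)}$ embeds $\mathcal A_I(A,R)$ fully faithfully in the category of $A\otimes_kR^{\rm op}$-modules that are finitely generated and projective over $R$. **If $I$ is infinite, this functor is an equivalence**, since every such module is an $R$-linear summand of $R^F$ for some finite $F\subset I$.

The category $\mathcal A(A,R)$ of [G] also records a matrix size. Its objects are pairs $(r,f:A\to M_rR)$, with all zero homomorphisms identified. Its morphisms are those of $\mathcal A_{\mathbb N}(A,R)$. Let $\mathcal A^\sigma$ be the colimit of $\mathcal A\to\mathcal A\to\cdots$ along $(r,f)\mapsto(2r,f)$.

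Forgetting the size gives equivalences from $\mathcal A$ and $\mathcal A^\sigma$ to $\mathcal A_{\mathbb N}$. The second has a section $\eta$, which sends $f:A\to M_{2^m}R$ to $(2^m,f)$ in the $m$th term of the sequence. So we have natural equivalences of categories
$$\mathcal A_{\mathbb N}(A,R)\xrightarrow{\ \eta\ }\mathcal A^\sigma(A,R)\xleftarrow{\ \sigma\ }\mathcal A(A,R),\tag{1}$$
where $\sigma$ is the inclusion of the zeroth term.

### 2.3. K-theory

Let $\mathcal M$ be an additive category with a unique zero object, as all of ours have. Each construction below is a category of diagrams $X(i,j)$ in $\mathcal M$, indexed by $0\le i\le j\le q$, with $X(i,i)=0$.

- In Grayson's $S^\oplus_q\mathcal M$ (see [Gr] or [GP, §2.2]) there are compatible maps $X(i,j)\to X(i',j')$ for $i\le i'\le j'\le j$. Each map $X(i,l)\to X(i,j)\oplus X(j,l)$ must be an isomorphism.
- In Waldhausen's $S_q\mathcal M$ [W], for $\mathcal M$ exact, there are compatible maps $X(i,j)\to X(i',j')$ for $i\le i'$ and $j\le j'$. Each sequence $X(i,j)\to X(i,l)\to X(j,l)$ must be short exact. The category $S_q\mathcal M$ is again exact, with objectwise exact sequences.

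Let $\mathsf S$ denote either construction. For $\mathbf q=(q_1,\dots,q_n)$, put $\mathsf S_{\mathbf q}=\mathsf S_{q_1}\cdots\mathsf S_{q_n}$. The symmetric spectrum $K(\mathcal M)$ has $n$th space $\mathbf q\mapsto\operatorname{Ob}\mathsf S_{\mathbf q}\mathcal M$. Its structure maps come from $\mathsf S_0\mathcal M=0$ and $\mathsf S_1\mathcal M=\mathcal M$. Set
$$\mathbb K(A,R)=K(\mathcal A(A,R)),\qquad \mathbb K^\sigma(A,R)=K(\mathcal A^\sigma(A,R)).$$
The second is the sequential colimit of copies of the first, as in [G], because the diagrams involved are finite.

### 2.4. The comparison map

Label the non-base points of $S^1_q$ by $1,\dots,q$, where $x$ is the monotone map $[q]\to[1]$ that jumps between $x-1$ and $x$. Put $Q=\prod_{r=1}^n\{1,\dots,q_r\}$. Then $E(I)_n$ is the diagonal of $\mathbf q\mapsto\operatorname{Hom}(A^Q,M_IB^\Delta)$.

The vertices of a diagram in $\mathsf S_{\mathbf q}\mathcal M$ are indexed by $n$ pairs $(i_r,j_r)$. To such an index attach the box $T=\prod_r(i_r,j_r]\subset Q$, with characteristic function $1_T\in A^Q$. Define a functor
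$$\kappa:\mathcal A_I(A^Q,R)\to\mathsf S_{\mathbf q}\mathcal A_I(A,R),\qquad \kappa(f)(T)=\bigl(a\mapsto f(a1_T)\bigr).\tag{2}$$
The transition map from $T$ to $T'$ is $f(1_{T\cap T'})$. A morphism $u:f\to g$ goes to the family $uf(1_T)$. In module terms, an $A^Q$-module is a direct sum $\bigoplus_{x\in Q}P_x$, and $\kappa$ records the partial sums over boxes.

For a monotone map $\theta:[p]\to[q]$, the preimage of $(i,j]$ under $\theta^*:S^1_q\to S^1_p$ is $(\theta i,\theta j]$. Hence $\kappa$ is multisimplicial. It commutes with permuting the $q_r$ and with appending $q_{n+1}=1$. On objects it therefore gives a map of symmetric spectra. The map $c$ is the composite
$$E(\mathbb N)\xrightarrow{\ \kappa\ }K(\mathcal A_{\mathbb N}(A,B^\Delta))\xrightarrow{K(\eta)}\mathbb K^\sigma(A,B^\Delta).$$
This is the map written $\varkappa\circ\eta$ in [G, §6]. The formulas show that all four maps of the Theorem are natural in $A$ and $B$.

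### 2.5. Three standard facts

**(F1)** An equivalence of categories induces a homotopy equivalence on $\operatorname{Iso}$. A map of bisimplicial sets that is a weak equivalence in each degree of one variable is a weak equivalence on diagonals [GJ, §IV.1].

**(F2)** *Polynomial homotopies give simplicial homotopies.* Let $\Phi$ be a functor from algebras to sets. A simplicial map $h:Z\to\Phi(B^\Delta[t])$ gives a homotopy from $h|_{t=0}$ to $h|_{t=1}$. Over a simplex $\theta:[d]\to[1]$ of $\Delta^1$, substitute $t=\sum_{\theta(i)=1}z_i$.

**(F3)** *Let $n\ge1$. An equivalence of additive, respectively exact, categories induces a weak equivalence on $K(-)_n$. The inclusion of $K(\mathcal M)_n$ in $\mathbf q\mapsto\operatorname{Iso}\mathsf S_{\mathbf q}\mathcal M$ is a weak equivalence.*

This is [W, Lemma 1.4.1 and its corollary]. We recall the argument, which also applies to $S^\oplus$. An isomorphism of functors $G_0\cong G_1$ gives a homotopy on $\operatorname{Ob}\mathsf S_\bullet$. It sends $(X,\theta)$ to the diagram $(i,j)\mapsto G_{\theta(i)}X(i,j)$, with transition maps transported from $G_0X$. This proves the first claim for $n=1$, and (F1) gives all $n\geq 1$. For the second claim, let $\mathcal M_m$ be the category of strings of $m$ isomorphisms in $\mathcal M$. Then $\operatorname{Iso}_m\mathsf S_{\mathbf q}\mathcal M=\operatorname{Ob}\mathsf S_{\mathbf q}\mathcal M_m$. Apply the first claim to the equivalences $\mathcal M\to\mathcal M_m$, and then (F1).

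## 3. The key lemma

**Key Lemma.** *For all algebras $A,B$ and every infinite set $I$, the inclusion of objects*
$$\operatorname{Hom}(A,M_IB^\Delta)\longrightarrow\operatorname{Iso}\mathcal A_I(A,B^\Delta)$$
*is a weak equivalence.*

*Proof.* Fix $m\ge0$. Let $Y$ be the simplicial set $\operatorname{Iso}_m\mathcal A_I(A,B^\Delta)$, and let $X\subset Y$ consist of the strings of identities. By (F1), it suffices to show that $X\to Y$ is a weak equivalence.

Given a string $f_0\cong\cdots\cong f_m$ in $\mathcal A_I(A,R)$, let $u_{ij}:f_j\to f_i$ be the resulting isomorphisms, for $0\le i,j\le m$. The $k$-linear maps $f_{ij}(a)=f_i(a)u_{ij}$ satisfy
$$f_{ij}(a)f_{jl}(b)=f_{il}(ab).\tag{3}$$
Conversely, a family of $k$-linear maps $f_{ij}:A\to M_IR$ satisfying (3) comes from a unique string, given by $f_i=f_{ii}$ and $u_{ij}=f_{ij}(1)$. The string consists of identities exactly when $f_{ij}$ is independent of $(i,j)$.

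For finite $F\subset I$, let $Y_F\subset Y$ consist of the families with values in $M_FB^\Delta$. By finite support, $Y$ is the directed union of the $Y_F$. Since $I$ is infinite, we can choose a copy $F'$ of $F$ inside $I\setminus F$. Write matrices indexed by $F\sqcup F'$ in $2\times2$ block form.

Consider the integer polynomials
$$\lambda_0=1-t,\qquad\lambda_1=t,\qquad\nu_0=(1-t)(1+2t),\qquad\nu_1=t(3-2t).$$
They satisfy $\nu_0\lambda_0+\nu_1\lambda_1=1$. For a simplex $(f_{ij})$ of $Y_F$, put
$$h_{ij}=\begin{pmatrix}\lambda_0\nu_0\,f_{ij}&\lambda_0\nu_1\,f_{i0}\\ \lambda_1\nu_0\,f_{0j}&\lambda_1\nu_1\,f_{00}\end{pmatrix}.\tag{4}$$

This family again satisfies (3). To check it, write $i_0=i$ and $i_1=0$, and likewise for $j$ and $l$. The $(r,s)$ block of $h_{ij}$ is then $\lambda_r\nu_sf_{i_rj_s}$. So the $(r,s)$ block of $h_{ij}(a)h_{jl}(b)$ is
$$\sum_{p=0}^1\lambda_r\nu_p\lambda_p\nu_s\,f_{i_rj_p}(a)f_{j_pl_s}(b)=\lambda_r\nu_s\,f_{i_rl_s}(ab),$$
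as required.

Thus (4) defines a simplicial map $Y_F\to\operatorname{Iso}_m\mathcal A_I(A,B^\Delta[t])$. By (F2) it gives a homotopy $Y_F\times\Delta^1\to Y$, with three properties.

- At $t=0$ we have $h_{ij}=\operatorname{diag}(f_{ij},0)$, so the homotopy starts at the inclusion.
- At $t=1$ we have $h_{ij}=\operatorname{diag}(0,f_{00})$, so it ends in $X$.
- If $f_{ij}$ is independent of $(i,j)$, then so is $h_{ij}$. Hence $X\cap Y_F$ stays in $X$ throughout.

By compactness, every map $(D^r,\partial D^r)\to(|Y|,|X|)$ with $r\ge0$ lands in some $|Y_F|$. It is therefore homotopic, through maps of pairs, to a map into $|X|$. So the pair $(|Y|,|X|)$ is $r$-connected for all $r$ [H, §4.1], and $X\to Y$ is a weak equivalence. ∎

Formula (4) slides each module of the string onto one spare copy of the zeroth module. It is a polynomial version, with retractions, of the classical homotopy between two embeddings of a vector bundle [MS, §5].

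**Corollary.** *An injection $I\to J$ of infinite sets induces a weak equivalence $E(I)_n\to E(J)_n$ for every $n\ge0$.*

*Proof.* The functor $\mathcal A_I(A^Q,R)\to\mathcal A_J(A^Q,R)$ is an equivalence by §2.2. Apply the Key Lemma to $A^Q$, and use (F1). ∎

## 4. Proof of the Theorem

We show that each map induces isomorphisms on stable homotopy groups. For maps of symmetric spectra, this implies stable equivalence [HSS, Theorem 3.1.11].

**The map $\mu$.** In level $n$ it is induced by the injection $\mathbb N\to\mathbb N\times W_n$. By the Corollary, it is a weak equivalence in every level.

**The map $\alpha$.** Let $I$ be the union of a sequence of injections $I_\bullet$. By finite support,
$$\pi_rE(I)=\operatorname*{colim}_{(n,m)}\pi_{r+n}E(I_m)_n.$$
The diagonal $m=n$ is cofinal, and the colimit along it is $\pi_rE(I_\bullet)$. Hence $\pi_*E(I_\bullet)\cong\pi_*E(I)$, naturally in $I_\bullet$. With $W=\bigcup_nW_n$, this identifies $\pi_*\alpha$ with
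$$\pi_*E(W)\to\pi_*E(\mathbb N\times W),$$
which is an isomorphism by the Corollary.

**The maps $\sigma$ and $c$.** By (1) and (F3), the maps $\sigma$ and $K(\eta)$ are weak equivalences in every level $n\ge1$. It remains to prove the same for $\kappa$. Take $I=\mathbb N$ and consider the commutative square
$$\begin{array}{ccc}
\operatorname{Hom}(A^Q,M_IB^\Delta)&\xrightarrow{\ \kappa\ }&\operatorname{Ob}\mathsf S_{\mathbf q}\mathcal A_I(A,B^\Delta)\\
\downarrow&&\downarrow\\
\operatorname{Iso}\mathcal A_I(A^Q,B^\Delta)&\xrightarrow{\ \kappa\ }&\operatorname{Iso}\mathsf S_{\mathbf q}\mathcal A_I(A,B^\Delta).
\end{array}\tag{5}$$
For each $\mathbf q$, the left arrow is a weak equivalence by the Key Lemma.

For $\mathsf S=S^\oplus$, the bottom arrow is a weak equivalence because (2) is an equivalence of categories. Indeed, in a diagram of $S^\oplus_q\mathcal M$, the transition maps exhibit $X(i,j)$ as the product of the $X(x-1,x)$ with $i<x\le j$. So evaluation on one-point boxes is an equivalence $S^\oplus_{\mathbf q}\mathcal M\to\mathcal M^Q$. Its composite with (2) is the usual equivalence between $A^Q$-modules and $Q$-tuples of $A$-modules.

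Now let $\mathbf q$ vary and take diagonals. The left and bottom arrows remain weak equivalences by (F1). The right arrow becomes one by (F3). Hence the top arrow, which is level $n$ of $\kappa$, is a weak equivalence. ∎

## 5. Waldhausen's construction

We used $\mathsf S=S^\oplus$ only for the bottom arrow of (5). The following proposition therefore gives the Theorem for Waldhausen's construction too. The comparison of direct-sum and exact K-theory over polynomial simplices goes back to Grayson [Gr, §10]. We prove the case we need by the classical Rees degeneration of a triangular matrix to its diagonal.

**Proposition.** *Let $I$ be infinite. Give $\mathcal A_I(A,R)$ either the split short exact sequences or all short exact sequences of bimodules. Then, for every $\mathbf q$, the map*
$$\kappa:\operatorname{Iso}\mathcal A_I(A^Q,B^\Delta)\to\operatorname{Iso}S_{\mathbf q}\mathcal A_I(A,B^\Delta)$$
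*is a weak equivalence.*

*Proof.* Give $Q$ the product order. Call a matrix $(u_{xy})_{x,y\in Q}$ *triangular* if $u_{xy}=0$ unless $x\le y$. We first record a standard splitting fact.

> $(*)$ Suppose every short exact sequence in $\mathcal E$ splits. Then $S_{\mathbf q}\mathcal E$ is equivalent to the category of families $(P_x)_{x\in Q}$ in $\mathcal E$, with triangular matrices as morphisms. A family corresponds to the diagram $T\mapsto\bigoplus_{x\in T}P_x$.

For $n=1$, an object of $S_q\mathcal E$ is a filtered object with chosen subquotients, and a morphism is a filtered map. Splitting the filtration proves $(*)$. Short exact sequences in $S_q\mathcal E$ split again: a filtered section of an admissible epimorphism $X\to Y$ is obtained by lifting each summand $P_x\subset Y(0,x)$ to $X(0,x)$. So $(*)$ follows for all $n$ by induction.

Define a category $\mathcal T(R)$ as follows. An object $(f,e)$ consists of a homomorphism $f:A\to M_IR$ and orthogonal idempotents $(e_x)_{x\in Q}$ with sum $f(1)$, such that $e_xf(a)e_y=0$ unless $x\le y$. A morphism $(f,e)\to(f',e')$ is a morphism $u:f\to f'$ such that $e'_xue_y=0$ unless $x\le y$.

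Replacing $x\le y$ by $x=y$ in both conditions gives a subcategory $\mathcal D(R)$. It is identified with $\mathcal A_I(A^Q,R)$ by sending $(f,e)$ to the homomorphism $(a_x)\mapsto\sum_x f(a_x)e_x$.

*All exact sequences.* Put $e_T=\sum_{x\in T}e_x$. The functor $\kappa$ extends, naturally in $R$, to
$$\mathcal T(R)\to S_{\mathbf q}\mathcal A_I(A,R),\qquad(f,e)\mapsto(T\mapsto e_Tfe_T),\qquad u\mapsto(e'_Tue_T)_T,$$
with transition maps $e_{T\cap T'}$.

This extension is an equivalence. Up to equivalence, the source consists of families of finitely generated projective $R$-modules with a triangular action of $A$. The target consists of $S_{\mathbf q}$-diagrams of such modules with an action of $A$. These correspond under $(*)$, applied to projective $R$-modules.

It remains to compare $\mathcal D$ with $\mathcal T$. Let $|x|$ be the sum of the coordinates of $x$. For a triangular matrix $u$, put
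$$\rho(u)=\sum_{x\le y}t^{|y|-|x|}\,e'_xue_y.$$
The exponents add under matrix multiplication, so $\rho(vu)=\rho(v)\rho(u)$. Apply $\rho$ to the matrices $f(a)$ and to morphisms, keeping the idempotents fixed. This gives a functor $\mathcal T(R)\to\mathcal T(R[t])$, natural in $R$. It is the identity at $t=1$, lands in $\mathcal D(R)$ at $t=0$, and is constant in $t$ on $\mathcal D(R)$. By (F2), $\operatorname{Iso}\mathcal D(B^\Delta)$ is a deformation retract of $\operatorname{Iso}\mathcal T(B^\Delta)$. Together with (F1), this proves the claim.

*Split exact sequences.* By $(*)$ applied to $\mathcal A_I(A,R)$, the target now corresponds to the full subcategory of $\mathcal T(R)$ on the objects isomorphic to objects of $\mathcal D(R)$. Since $\rho$ is a functor carrying $\mathcal D(R)$ into $\mathcal D(R[t])$, it preserves this subcategory. The same deformation therefore applies. ∎

## 6. Consequences

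**Additivity.** The category $\mathcal A_{\mathbb N}(A\times A',R)$ is equivalent, by restriction, to $\mathcal A_{\mathbb N}(A,R)\times\mathcal A_{\mathbb N}(A',R)$. The Key Lemma and (F1) therefore show that
$$\operatorname{Hom}(A\times A',M_{\mathbb N}B^\Delta)\to\operatorname{Hom}(A,M_{\mathbb N}B^\Delta)\times\operatorname{Hom}(A',M_{\mathbb N}B^\Delta)$$
is a weak equivalence. This is [G, Theorem 5.4].

**K-motives.** Let $A$ and $B$ be coordinate rings of smooth affine varieties over a field. The Theorem is then the sectionwise identification of symmetric matrix motives with K-motives. The applications in [G, §§8–9] are deduced there from this identification and earlier results of motivic homotopy theory. Our maps are the same, so those deductions apply unchanged; we do not reprove them.
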